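\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\proof}{{\bf Proof:  }}
\newcommand{\remark}{{\bf Remark:  }}
\newcommand{\example}{{\bf Example:  }}
\newcommand{\hb}{\newline\hspace*{\fill}$\Box$}
\newcommand{\DT}{{\rm DT}}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\parindent0pt
\title{\bf Functional equations, congruences, and optimal divisibility of Donaldson-Thomas invariants of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} For an arbitrary quiver with a generic stability, the Donaldson-Thomas invariant of a dimension vector with greatest common divisor $n$ is shown to be divisible by $n/\gcd(n,6)$. In the absence of oriented cycles it is divisible by $n$, and its motivic refinement is divisible by $1+q+\ldots+q^{n-1}$. All three divisors are optimal for every $n$.
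\end{abstract}

\section{Introduction}

In \cite{R}, M.~Reineke proves that the exponents $d(a,b,m)$ in the wall-crossing formula of \cite{KS} are integers. These exponents are the Donaldson-Thomas invariants $\DT_d$ of the $m$-Kronecker quiver, and the proof combines functional equations for Euler characteristics with congruences for binomial coefficients.\\[1ex]
Integrality is now known for every quiver with a generic stability \cite[Section 7.6]{JS}, and it has been lifted to motives and to cohomology \cite{KS2,Ef,DM}. By \cite{MR}, the number $\DT_d$ is, up to sign, the value at $q=1$ of the intersection Poincar\'e polynomial $P_d(q)$ of a moduli space of semistable representations. We ask which divisibility properties these integers have. Writing $g(d)$ for the greatest common divisor of the entries of $d$, the answer (Theorem \ref{optimal}) is that, for every $n\geq 1$,
$$\gcd\{\DT_d\, :\, g(d)=n\}=\left\{\begin{array}{ll}n/\gcd(n,6)&\mbox{over all quivers,}\\ n&\mbox{over all acyclic quivers,}\end{array}\right.$$
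where all generic stabilities are allowed.\\[1ex]
The closest earlier results concern series in one variable. Divisibility by the degree, up to a bounded factor, is conjectured in \cite{GKS} for extremal BPS invariants of knots, under the name of improved integrality. The case corresponding to the three-loop quiver is proved in \cite{BCM}. Framings of the dilogarithm, which correspond to loop quivers, are discussed in \cite[Section 2.4]{SVW}, and framings of rational $2$-functions are treated in \cite{Mu}. These results rest on explicit formulas and on congruences of Wolstenholme-Jacobsthal type. Explicit formulas also exist for symmetric quivers (see \cite{PSS}). For a general quiver, the invariants depend on the stability, and no formula of this kind is available.\\[1ex]
Our first aim is to prove that $g(d)$ divides $6\,\DT_d$ for all quivers (Theorem \ref{main}). In Section \ref{fe}, we characterize the $\DT_d$ by functional equations, and show that these are compatible with the unlinking operation of \cite{EKL}. For each prime $p$, we then collect the invariants of all slopes in a single sum of truncated dilogarithms. The key fact (Proposition \ref{key}) is that the coefficients of this sum are congruent to explicit binomial expressions which do not involve the stability. The necessary number theory is prepared in Section \ref{number}.\\[1ex]
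Our second aim is to remove the factor $6$ for acyclic quivers, by proving that $P_d(q)$ is divisible by $1+q+\ldots+q^{g(d)-1}$ (Corollary \ref{acyclic}). For this we expand the wall-crossing formula at roots of unity. The polar part of such expansions is familiar from the quantum Frobenius map (see \cite{IY}); we use the next term. A similar factor, for moduli of one-dimensional sheaves on del Pezzo surfaces, is obtained by wall-crossing in \cite{Zh}. We refer to that paper for earlier work, including a projective space factor found by Bousseau and Wu for particular quivers. In Section \ref{app}, we prove optimality and return to the numbers $d(a,b,m)$.

\section{Recollections on Donaldson-Thomas invariants}\label{recoll}

Let $I$ be a finite set and $r=(r_{ij})_{i,j\in I}$ an integer matrix. If all entries are non-negative, we identify $r$ with the quiver having $r_{ij}$ arrows from $i$ to $j$. Negative entries are needed for our induction. Let $\Lambda={\bf Z}I$ and $\Lambda^+={\bf N}I$, and define $|d|=\sum_id_i$ and
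$$\langle d,e\rangle=\sum_id_ie_i-\sum_{i,j}r_{ij}d_ie_j,\quad\{d,e\}=\langle d,e\rangle-\langle e,d\rangle,\quad\sigma(d)=(-1)^{\langle d,d\rangle}.$$
A stability is a slope function $\mu=\Theta/\kappa$ on $\Lambda^+\setminus 0$, for real linear forms $\Theta,\kappa$ with $\kappa(i)>0$ for all $i\in I$. It is called generic if $\mu(d)=\mu(e)$ implies $\{d,e\}=0$. For fixed $\kappa$, this holds for all $\Theta$ outside countably many hyperplanes.\\[1ex]
Consider the algebra of formal series $\sum_{d\in\Lambda^+}c_dt^d$ over ${\bf Q}(q)$, with product $t^dt^e=q^{-\langle e,d\rangle}t^{d+e}$. For $d\not=0$ and $f\in{\bf Q}(q)$, it contains the elements
$$A=\sum_{e\in\Lambda^+}\frac{q^{-\langle e,e\rangle}\,t^e}{\prod_i\prod_{k=1}^{e_i}(1-q^{-k})},\qquad E_d(f)=\exp\sum_{k\geq 1}\frac{f(q^k)\,(\sigma(d)t^d)^k}{k(1-q^k)}.$$
For generic $\mu$, there are unique $\Omega_d\in{\bf Q}(q)$ such that
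\begin{equation}\label{wc}A=\prod^\leftarrow_{d\in\Lambda^+\setminus 0}E_d(\Omega_d).\end{equation}
Here slopes decrease from left to right, and factors of equal slope commute. We will see that $\Omega_d$ is regular at $q=1$, and we define $\DT_d=\Omega_d(1)$.\\[1ex]
For a quiver, the product of the factors of a fixed slope in (\ref{wc}) is the motivic generating series of semistable representations of that slope \cite{RHN}. Thus the $\Omega_d$ are the motivic Donaldson-Thomas invariants, up to normalization. The following is proved in \cite{MR}; see also \cite[Section 4]{RWild}. It is only used in Sections \ref{roots} and \ref{app}.

\begin{theorem}\label{mr} For a quiver with a generic stability, we have $\Omega_d=-\sigma(d)P_d(q)$, where $P_d=0$ if there is no stable representation of dimension vector $d$, and otherwise $P_d$ is the class of the compactly supported intersection cohomology of the moduli space $M_d^{sst}$. For an acyclic quiver, a non-zero $P_d=\sum_k\dim{\rm IH}^{2k}(M_d^{sst})q^k$ is palindromic and unimodal of degree $1-\langle d,d\rangle$.
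\end{theorem}

\remark For any stability $\mu_0$, the series $A$ is uniquely a descending product of series with constant term $1$ supported on single slopes. Fix $d$, and calculate modulo all $t^e$ with $e\not\leq d$. If $\mu$ is generic and close to $\mu_0$, uniqueness shows that the factors of (\ref{wc}) with $\mu_0(e)=\mu_0(d)$ multiply to the $\mu_0$-factor of slope $\mu_0(d)$. In particular, our results also hold for stabilities which are generic only at the slope of $d$.

\section{Functional equations and unlinking}\label{fe}

In the commutative ring $B={\bf Q}[[t_i:i\in I]]$, define series $F_i$ and $F^\lambda$, for $\lambda\in\Lambda$, by
\begin{equation}\label{tree}F_i=1+t_i\prod_jF_j^{r_{ij}},\qquad F^\lambda=\prod_iF_i^{\lambda_i}.\end{equation}
For a quiver, these are the equations of \cite[Proposition 3.1]{R} for the Euler characteristics of noncommutative Hilbert schemes. For $c\in{\bf Q}$, let $T_d^c$ be the automorphism $t^e\mapsto t^e(1-\sigma(d)t^d)^{c\{d,e\}}$ of $B$. The next statement is a form of the wall-crossing formula of \cite{KS,RWC}; we prove it since $r$ is arbitrary.

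\begin{proposition}\label{system} Let $\mu$ be generic. All $\Omega_d$ are regular at $q=1$. The $\DT_d$ are the unique rational numbers such that the series $w_d\in B$ defined by
\begin{equation}\label{wd}w_d=\sigma(d)t^d\prod_{\mu(e)>\mu(d)}(1-w_e)^{\{e,d\}\DT_e}\end{equation}
satisfy
\begin{equation}\label{fl}F^\lambda=\prod_d(1-w_d)^{(\lambda\cdot d)\DT_d}\quad\mbox{for all }\lambda\in\Lambda.\end{equation}
Moreover, $w_d=T_{>d}(\sigma(d)t^d)$, where $T_{>d}=\prod^\leftarrow_{\mu(e)>\mu(d)}T_e^{\DT_e}$.
\end{proposition}

\proof Let $S_\lambda$ be the automorphism $t^d\mapsto q^{\lambda\cdot d}t^d$ of the algebra of Section \ref{recoll}. Call a series $X$ with constant term $1$ tame if all $S_\lambda(X)X^{-1}$ are regular at $q=1$, and denote their values there by $F_X^\lambda\in B$. If $\lambda\cdot\_=\{\_,d\}$, we have $Xt^dX^{-1}=t^dS_\lambda(X)X^{-1}$. Thus conjugation by a tame $X$ specializes to the automorphism $T_X:t^d\mapsto t^dF_X^\lambda$ of $B$. It follows that products of tame series are tame, with
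\begin{equation}\label{cocycle}F_{XY}^\lambda=F_X^\lambda\cdot T_X(F_Y^\lambda),\qquad T_{XY}=T_X\circ T_Y.\end{equation}
If $f$ is regular at $1$, then $X=E_d(f)$ is tame, with $F_X^\lambda=(1-\sigma(d)t^d)^{(\lambda\cdot d)f(1)}$ and $T_X=T_d^{f(1)}$.\\[1ex]
Comparison of coefficients gives $S_i(A)=A+q^{r_{ii}}t^iS_{r_i}(A)$, where $r_i$ is the $i$-th row of $r$. Hence the series $G^\lambda=S_\lambda(A)A^{-1}$ satisfy
$$G^i=1+q^{r_{ii}}t^iG^{r_i},\qquad G^{\lambda+\lambda'}=S_\lambda(G^{\lambda'})G^\lambda.$$
By induction on the degree, $A$ is tame and $F_A^\lambda=F^\lambda$.\\[1ex]
Assume that $\Omega_e$ is regular at $1$ for $|e|<|d|$, and let $X$ be the product of the corresponding factors of (\ref{wc}). The $t^d$-coefficients of $G^\lambda$ and of $S_\lambda(X)X^{-1}$ differ by $\sigma(d)\Omega_d\cdot(q^{\lambda\cdot d}-1)/(1-q)$, so $\Omega_d$ is regular as well. All formulas now follow by applying (\ref{cocycle}) to (\ref{wc}) and its initial segments. Uniqueness holds since the $t^d$-coefficient on the right of (\ref{fl}) is $-\sigma(d)(\lambda\cdot d)\DT_d$ plus an expression in the $\DT_e$ with $|e|<|d|$.\hb

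Setting $t_l=0$ in (\ref{tree}), (\ref{wd}) and (\ref{fl}) gives the equations for the matrix with the vertex $l$ deleted. We can thus always restrict to the support of a dimension vector.\\[1ex]
Next we adapt the unlinking of \cite{EKL} (see \cite{vG} for non-symmetric quivers). Fix vertices $i\not=j$, and let $r'$ arise from $r$ by lowering both $r_{ij}$ and $r_{ji}$ by one. This does not change $\{\_,\_\}$. Let $\wt{I}=I\sqcup\{*\}$, and let $\pi:{\bf Z}\wt{I}\rightarrow\Lambda$ fix $I$ and map $*$ to $i+j$. Define
$$\wt{r}_{kl}=\pi(k)^Tr'\pi(l)+\delta_{k,*}\delta_{l,*},\qquad\wt{\mu}=\mu\circ\pi,\qquad\wt{\lambda}\cdot e=\lambda\cdot\pi(e).$$
Objects attached to $\wt{r}$ carry a tilde. Deleting $*$ from $\wt{r}$ gives $r'$. The form $\{\_,\_\}$ and the sign $\sigma$ of $\wt{r}$ are the pullbacks under $\pi$ of those of $r$; for the sign, note that $|e|+e_*^2\equiv|\pi(e)|\bmod 2$. In particular, $\wt{\mu}$ is generic. We also write $\pi$ for the substitution $t_*\mapsto t_it_j$.

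\begin{lemma}\label{unlink} We have $\pi(\wt{F}^{\wt{\lambda}})=F^\lambda$, $\pi(\wt{w}_e)=w_{\pi(e)}$ and $\DT_d=\sum_{\pi(e)=d}\wt{\DT}_e$.
\end{lemma}

\proof Let $Y_l=t_lF^{r'_l}$ and $H_l=1+Y_l$ for $l\in I$, and let $H_*=(1-Y_iY_j)^{-1}$. Solving $F_i=1+Y_iF_j$ and $F_j=1+Y_jF_i$ gives $F_i=H_iH_*$ and $F_j=H_jH_*$, whereas $F_l=H_l$ for all other $l$. Thus $H^{\wt{\lambda}}=F^\lambda$. Since $H_*=1+Y_iY_jH_*$, the $H_l$ solve the specialization under $\pi$ of the system (\ref{tree}) for $\wt{r}$. This proves the first claim. By (\ref{wd}), the series $\pi(\wt{w}_e)$ depends only on $\pi(e)$. The other claims therefore follow by applying $\pi$ to (\ref{wd}), (\ref{fl}) and using uniqueness.\hb

\section{Congruences for binomial coefficients}\label{number}

Fix a prime $p$, with valuation $v$. All congruences are understood in ${\bf Z}_p$. We write $\varepsilon=v(6)$ and $s^*=\max(s-\varepsilon,0)$.

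\begin{lemma}\label{power} For $f\geq 1$, consider the sum of $x^{-2}$ over the $x$ prime to $p$ in a block of $p^f$ consecutive integers. Its class modulo $p^f$ is independent of the block, is divisible by $p^{f-\varepsilon}$, and is non-zero if $p\leq 3$.
\end{lemma}

\proof Inversion permutes the units modulo $p^f$. So the class is that of
$$\sum_{0<x<p^f,\ p\nmid x}x^2=\frac{p^f}{6}\left((p^f+1)(2p^f+1)-p(p^{f-1}+1)(2p^{f-1}+1)\right),$$
and the second factor is prime to $p$.\hb

For integers $N$ and $k>0$ divisible by $p$, define the $p$-adic unit
$$\rho(N,k)=(-1)^{(p-1)k(N-k)/p^2}\prod_{0<x<k,\ p\nmid x}\frac{N-x}{x}.$$
The product is the factor by which $\binom{N-1}{k-1}$ differs from $\binom{N/p-1}{k/p-1}$. We need Jacobsthal's congruence (see \cite[Theorem 2.2]{Ge}) together with its exactness for small primes.

\begin{lemma}\label{jac} We have $v(\rho(N,k)-1)\geq v(Nk(N-k)/12)$, with equality if $p\leq 3$. In particular, $\rho(N,k)\equiv 1\bmod p^{3a-\varepsilon}$ if $p^a$ divides $N$ and $k$, where $a\geq 1$.
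\end{lemma}

\proof Let $m=N-k$. By $p$-adic continuity in $N$, we can assume $m>0$. The product then equals $\binom{N}{k}/\binom{N/p}{k/p}$, so $\rho$ is symmetric in $k$ and $m$. We can thus assume $v(k)\leq v(m),v(N)$. Write the product as $\prod_x(1+m/x)$, and pair $x$ with $k-x$ using
$$\left(1+\frac{m}{x}\right)\left(1+\frac{m}{k-x}\right)=1+\frac{mN}{x(k-x)}.$$
If $p$ is odd or $4|k$, the sign is trivial and all factors are paired, so that
$$\rho\equiv 1+mN\Sigma\bmod(mN)^2,\qquad\Sigma=\sum_{0<x<k/2,\ p\nmid x}\frac{1}{x(k-x)}.$$
For odd $p$, we have $2\Sigma\equiv-\sum_{0<x<k,\,p\nmid x}x^{-2}\bmod k$. Lemma \ref{power} gives $v(\Sigma)\geq v(k)-\varepsilon$, with equality for $p=3$. For $p=2$, the range of $\Sigma$ consists of an odd number of blocks of length $2^{v(k)-1}$, and Lemma \ref{power} gives $v(\Sigma)=v(k)-2$.\\[1ex]
If $p=2$ and $v(k)=1$, only the unpaired factor and the sign matter modulo $mN$. We get $\rho\equiv 1+2m/k$ if $4|m$, and $\rho\equiv 1-2N/k$ otherwise. In both cases $v(\rho-1)=v(mN)-1$, as claimed.\\[1ex]
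The last statement holds since $xy(x-y)$ is even for all integers $x,y$.\hb

The proof of the next lemma follows the block summation method of \cite{Be}.

\begin{lemma}\label{block} Let $a\geq 1$, and let $M,M'$ and $k,k'>0$ be integers divisible by $p^a$. Then
$$\sum_{\substack{0<n<\min(k,k')\\ p\nmid n}}\frac{1}{n^2}\binom{M-1}{k-n-1}\binom{M'-1}{k'-n-1}\binom{M+M'+n-1}{n-1}\equiv 0\bmod p^{a-\varepsilon}.$$
\end{lemma}

\proof For $0\leq c\leq a$, define
$$W_c(n)=\prod_{0<x<k-n}\left(1-\frac{M}{x}\right)\prod_{0<x<k'-n}\left(1-\frac{M'}{x}\right)\prod_{0<x<n}\left(1+\frac{M+M'}{x}\right),$$
with $x$ restricted to multiples of $p^c$. Up to sign, this is a product of binomial coefficients, hence an integer. The sum in question is $(-1)^{k+k'}\sum_nW_0(n)/n^2$. We write $W_0=\sum_{c=0}^aV_c$, where $V_c=W_c-W_{c+1}$ for $c<a$ and $V_a=W_a$.\\[1ex]
The factors with $v(x)=c$ are congruent to $1$ modulo $p^{a-c}$, so $p^{a-c}$ divides $V_c(n)$. This settles the contribution of $V_0$. For $c\geq 1$ and $p\nmid n$, the value $V_c(n)$ depends only on $\lfloor n/p^c\rfloor$. By Lemma \ref{power}, each block of length $p^c$ thus contributes a multiple of $p^{a-c}p^{c-\varepsilon}$ to $\sum_nV_c(n)/n^2$.\hb

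\section{Divisibility for arbitrary quivers}\label{general}

The goal of this section is the following theorem.

\begin{theorem}\label{main} For every integer matrix $r$, every generic stability and every $d\in\Lambda^+\setminus 0$, the number $\DT_d$ is an integer, and $g(d)$ divides $6\,\DT_d$.
\end{theorem}

Writing $v(d)=v(g(d))$, we have to show that $v(\DT_d)\geq v(d)^*$. We will compare the coefficients of the series
\begin{equation}\label{defk}K=\sum_dK_dt^d=-\sum_d\DT_d\sum_{k\geq 1,\ p\nmid k}\frac{w_d^k}{k^2}\end{equation}
with the numbers
$$C_{d,\lambda}=\frac{[t^d]\log F^\lambda}{\lambda\cdot d},\qquad J_{d,\lambda}=C_{d,\lambda}-\frac{\sigma(d/p)^{p-1}}{p^2}\,C_{d/p,\lambda}.$$
Here $\lambda\cdot d\not=0$, and the last term is omitted if $v(d)=0$. We call $\lambda$ adapted to $d$ if $v(\lambda\cdot d)=v(d)$. There is always a vertex $l\in I\subset\Lambda$ which is adapted to $d$.\\[1ex]
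Suppose that all entries of $d$ are positive. Define
$$N_j=\sum_id_ir_{ij},\qquad\beta_j=\binom{N_j-1}{d_j-1},\qquad L={\rm diag}(N_j/d_j)-r.$$
Let $L^l$ be obtained by deleting row and column $l$ from $L$, and let
$$D^l=\det(L^l)\prod_{j\not=l}\beta_j,\qquad G^l={\rm adj}(L^l)\prod_{j\not=l}\beta_j,$$
where adj denotes the adjugate matrix. The $j$-th column of $L$ becomes integral after multiplication by $\beta_j$. Thus $D^l\in{\bf Z}$ and $G^l_{jk}\in\beta_j{\bf Z}$.

\begin{lemma}\label{lagrange} If all entries of $d$ are positive, we have $C_{d,l}=\beta_lD^l/d_l^2$ and
\begin{equation}\label{change}C_{d,\lambda}-C_{d,l}=-\frac{\beta_l}{(\lambda\cdot d)\,d_l^2}\sum_{j,k\not=l}\lambda_jG^l_{jk}\{k,d\}.\end{equation}
If moreover $v(d)>0$, then $J_{d,\lambda}=(1-\rho(d)^{-1})C_{d,\lambda}$, where $\rho(d)=\prod_j\rho(N_j,d_j)$.
\end{lemma}

\proof Multivariate Lagrange inversion \cite{Go}, applied to (\ref{tree}) with $y_j=F_j-1$, gives
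\begin{eqnarray}\nonumber [t^d]F^\lambda&=&[y^d]\prod_j(1+y_j)^{N_j+\lambda_j}\det\left(\delta_{i,j}-r_{ij}\frac{y_j}{1+y_j}\right)\\
\label{good}&=&\det(L+{\rm diag}(\lambda_j/d_j))\prod_j\binom{N_j+\lambda_j-1}{d_j-1}.\end{eqnarray}
By definition of $L$, we have
\begin{equation}\label{kernel}d^TL=0,\qquad(Ld)_k=\{k,d\}.\end{equation}
In particular $\det L=0$, and the part of (\ref{good}) linear in $\lambda$ gives $[t^d]\log F_l=c_l\prod_j\beta_j$ for $c_l=\det(L^l)/d_l$. This is the first formula.\\[1ex]
By (\ref{kernel}), we have ${\rm adj}(L)=c\,d^T$, thus $Lc=0$. The vector $x=c-(c_l/d_l)d$ therefore satisfies $x_l=0$ and $(Lx)_k=-d_l^{-2}\det(L^l)\{k,d\}$. For fixed $d$, the determinant $\det L^l$ is a non-zero polynomial in $r$, so we can cancel it and obtain
$$x_j=-d_l^{-2}\sum_{k\not=l}{\rm adj}(L^l)_{jk}\{k,d\}\quad\mbox{for }j\not=l.$$
Pairing with $\lambda$ and multiplying by $\prod_j\beta_j$ yields (\ref{change}).\\[1ex]
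Finally, $C_{d,\lambda}$ is the product of $\prod_j\beta_j$ and a function of $d$ which is homogeneous of degree $-2$. Since $\langle d,d\rangle=\sum_jd_j(d_j-N_j)$, passing from $d/p$ to $d$ multiplies $\prod_j\beta_j$ by $\sigma(d/p)^{p-1}\rho(d)$. The last claim follows.\hb

Call an integer $s\geq v(d)$ admissible for $d$ if $p^s$ divides $\{k,d\}$ for all $k\in I$. For example, $s=v(d)$ is admissible.

\begin{corollary}\label{indep} Let $s$ be admissible for $d$ and $\lambda$ adapted to $d$. Then $v(J_{d,\lambda})\geq v(d)^*$, and the class of $J_{d,\lambda}$ modulo $p^{s^*}$ does not depend on $\lambda$.
\end{corollary}

\proof Restrict to the support of $d$, let $a=v(d)$, and choose an adapted vertex $l$. Lemma \ref{lagrange} gives $v(C_{d,l})\geq-2a$ and $v(C_{d,\lambda}-C_{d,l})\geq s-3a$. This suffices for $a=0$. For $a>0$, we use in addition $v(1-\rho(d)^{-1})\geq 3a-\varepsilon$ from Lemma \ref{jac}.\hb

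Only the case $s=v(d)$ of the next statement enters the proof of Theorem \ref{main}, but the induction needs all $s$.

\begin{proposition}\label{key} If $s$ is admissible for $d$ and $\lambda$ is adapted to $d$, then
$$K_d\equiv J_{d,\lambda}\bmod p^{s^*}.$$
\end{proposition}

\proof We use induction on $|d|$, for all data $I,r,\mu,s,\lambda$ simultaneously. We can assume that all entries of $d$ are positive. Let $a=v(d)$.\\[1ex]
{\it Step 1: the class of $K_d-J_{d,\lambda}$ modulo $p^{s^*}$ is the same for $r$ and for the matrix $r'$ of Section \ref{fe}.} The preimages of $d$ under $\pi$ are the vectors
$$d(n)=d-ni-nj+n*,\qquad 0\leq n\leq\min(d_i,d_j),$$
and $v(d(n))=\min(a,v(n))$. If $a>0$, the preimages of $d/p$ are the $d(n)/p$ with $p|n$. Lemma \ref{unlink} thus gives
$$K_d-J_{d,\lambda}=\sum_n\left(\wt{K}_{d(n)}-\wt{J}_{d(n),\wt{\lambda}}\right).$$
The term $n=0$ is the corresponding difference for $r'$. For $n>0$, we have $|d(n)|<|d|$, and $s$ is admissible for $d(n)$, so the inductive hypothesis applies. If $v(n)\geq a$, then $\wt{\lambda}$ is adapted to $d(n)$, and the term vanishes modulo $p^{s^*}$. If $v(n)<a$, the vertex $*$ is adapted. It remains to prove, for $a\geq 1$, that
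\begin{equation}\label{remain}\sum_{n\,:\,v(n)<a}\left(\wt{J}_{d(n),\wt{\lambda}}-\wt{J}_{d(n),*}\right)\equiv 0\bmod p^{s-\varepsilon}.\end{equation}
For these $n$, all entries of $d(n)$ are positive. The numbers $\wt{N}_l$ attached to $d(n)$ are
$$\wt{N}_l=N_l'=\sum_kd_kr'_{kl}\quad\mbox{for }l\in I,\qquad\wt{N}_*=N'_i+N'_j+n.$$
The $N'_l$ are independent of $n$ and divisible by $p^a$. By (\ref{change}),
\begin{equation}\label{diffc}\wt{C}_{d(n),\wt{\lambda}}-\wt{C}_{d(n),*}=-\frac{\wt{\beta}_*}{(\lambda\cdot d)\,n^2}\sum_{l,k\in I}\lambda_l\wt{G}^*_{lk}\{k,d\},\end{equation}
which has valuation at least $s-a-2v(n)$.\\[1ex]
First let $f=v(n)>0$. We claim that $\wt{\rho}(d(n))\equiv 1\bmod p^{a+2f-\varepsilon}$. By Lemma \ref{jac}, this congruence holds for the factors at all vertices other than $i,j,*$. The factors at $i,j,*$ differ from $1$ by elements of valuation at least
$$v(M)+2f-v(12)\quad\mbox{for }M=N'_i,\ N'_j,\ N'_i+N'_j,$$
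respectively. This proves the claim for odd $p$. For $p=2$, these valuations are exact, and an even number of the three values $M$ satisfy $v(M)=a$. So, modulo $2^{a+2f-1}$, an even number of the three factors equal $1+2^{a+2f-2}$, and the others equal $1$. The claim follows again. By Lemma \ref{lagrange} and (\ref{diffc}), each term of (\ref{remain}) with $p|n$ is therefore divisible by $p^{s-\varepsilon}$.\\[1ex]
For $p\nmid n$, the term of (\ref{remain}) equals (\ref{diffc}). The matrix $\wt{L}^*$ depends on $n$ only through the diagonal summands $N'_i/(d_i-n)$ and $N'_j/(d_j-n)$, which are divisible by $p^a$. Expanding the adjugate in these two summands, we find
$$\wt{G}^*\equiv\wt{\beta}_i\wt{\beta}_jG_0\bmod p^a$$
for an integer matrix $G_0$ independent of $n$. Modulo $p^s$, the sum of the terms with $p\nmid n$ is thus a ${\bf Z}_p$-multiple of $p^{s-a}\sum_{p\nmid n}\wt{\beta}_i\wt{\beta}_j\wt{\beta}_*/n^2$. By Lemma \ref{block}, it is divisible by $p^{s-\varepsilon}$. This proves (\ref{remain}).\\[2ex]
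{\it Step 2: the triangular case.} Write $I=\{1,\ldots,h\}$ with $\mu(1)\geq\ldots\geq\mu(h)$. Applying Step 1 repeatedly, in either direction, we can assume $r_{ij}=0$ for all $i<j$. Then $A=A_1\cdots A_h$, where $A_l$ is the series for the single vertex $l$. Hence $\DT_e=0$ unless $e$ is supported at one vertex.\\[1ex]
By (\ref{wd}) and (\ref{fl}), the series $F_l$ and $w_{kl}$ for $l<h$ and $k\geq 1$ do not involve $t_h$. Moreover
$$w_{kh}=\sigma(kh)z^k\quad\mbox{for}\quad z=t_h\prod_{l<h}F_l^{r_{hl}}$$
(if $l<h$ and $\mu(l)=\mu(h)$, then $r_{hl}=0$ by genericity). Formula (\ref{good}) for $I\setminus h$ gives $[t^d]z^{d_h}=D^h$. Writing $e=d_hh$, we thus have $K_d=D^hK_e$.\\[1ex]
By (\ref{fl}), we have $C_{e,h}=-\sigma(e)\sum_{k|d_h}\DT_{e/k}/k^2$, and $K_e$ is the part of this sum with $p\nmid k$. Therefore $K_e=J_{e,h}$ and
\begin{equation}\label{tri}K_d=D^hJ_{e,h}.\end{equation}
Since $L_{jh}=0$ for $j<h$, the second equation of (\ref{kernel}) also yields
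\begin{equation}\label{dd}d_jD^h=\sum_{k<h}G^h_{jk}\{k,d\}\in p^s\beta_j{\bf Z}\quad\mbox{for }j<h.\end{equation}
By Corollary \ref{indep}, we are free to choose the adapted $\lambda$.\\[1ex]
If $v(d_h)>a$, choose an adapted vertex $l<h$. Then $J_{d,l}=0$, since $F_l$ does not involve $t_h$. Corollary \ref{indep} gives $v(J_{e,h})\geq v(d_h)^*\geq a=v(d_l)$. So $p^s$ divides $K_d$ by (\ref{tri}) and (\ref{dd}).\\[1ex]
If $v(d_h)=a$, choose $\lambda=h$. For $a=0$, Lemma \ref{lagrange} and (\ref{tri}) give $K_d=J_{d,h}$. For $a>0$, they give
$$K_d-J_{d,h}=\left(\rho(d)^{-1}-\rho(N_h,d_h)^{-1}\right)\beta_hD^h/d_h^2.$$
This is a ${\bf Z}_p$-linear combination of the numbers $(\rho(N_j,d_j)-1)D^h/d_h^2$ for $j<h$. By Lemma \ref{jac} and (\ref{dd}), such a number has valuation at least
$$s+v(N_j\beta_j(N_j-d_j))-v(12)-2a.$$
Now $N_j\beta_j=d_j\binom{N_j}{d_j}$ is divisible both by $N_j$ and by $d_j$, and one of $N_j/p^a$, $d_j/p^a$, $(N_j-d_j)/p^a$ is even. So the valuation is at least $s+v(2)-v(12)=s-\varepsilon$.\hb

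{\bf Proof of Theorem \ref{main}:} Let $\mathcal{D}$ be the ${\bf Z}_p$-module of series $\sum_{e\not=0}c_et^e$ with $v(c_e)\geq v(e)^*$ for all $e$. By Proposition \ref{key} and Corollary \ref{indep}, we have $K\in\mathcal{D}$.\\[1ex]
We claim that $T_{e'}^c$ preserves $\mathcal{D}$ if $v(c)\geq 0$. The coefficient of $t^{e+ke'}$ in $T_{e'}^c(t^e)$ is $\pm\binom{m}{k}$, where $m=c\{e',e\}=c\{e',e+ke'\}$. Since $m$ divides $k\binom{m}{k}$, the vector
$$\binom{m}{k}e=\binom{m}{k}(e+ke')-k\binom{m}{k}e'$$
is divisible by $p^{v(e+ke')}$. Hence $v(\binom{m}{k})+v(e)^*\geq v(e+ke')^*$, proving the claim.\\[1ex]
Assume now that $v(\DT_e)\geq v(e)^*$ for $|e|<|d|$. The summand of (\ref{defk}) indexed by such an $e$ is the image under $T_{>e}$ of
$$-\DT_e\sum_{p\nmid k}\sigma(e)^kt^{ke}/k^2\in\mathcal{D}.$$
Only factors of $T_{>e}$ indexed by $e'$ with $|e'|<|d|$ affect its $t^d$-coefficient, which is thus divisible by $p^{v(d)^*}$. The only other contribution to $K_d$ is $-\sigma(d)\DT_d$. So $v(\DT_d)\geq v(d)^*$. Since $p$ was arbitrary, the theorem follows.\hb

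\section{Acyclic quivers and roots of unity}\label{roots}

In this section, $r$ is an acyclic quiver with a generic stability. For $\ell>1$, let $U_\ell$ be the set of all $d\in\Lambda^+\setminus 0$ such that $\ell$ divides $\{d,k\}$ for all $k\in I$, and such that the number of vertices $i$ with $\ell\nmid d_i$ is different from one. It contains all $d$ with $\ell|g(d)$.

\begin{theorem}\label{vanish} If $d\in U_\ell$, then $P_d$ vanishes at all primitive $\ell$-th roots of unity.
\end{theorem}

\proof We use induction on $|d|$, for all $\ell$ simultaneously. Given a primitive $\ell$-th root of unity $\zeta$, substitute $q=\zeta\exp(\hbar)$, and let $\mathcal{O}={\bf C}[[\hbar]]$. For $e\in\ell\Lambda^+$, let $Z_e=\hbar^{-1}\exp(-\hbar\langle e,e\rangle/2)\,t^e$. Define $\mathfrak{h}=\prod_{e\not=0}\mathfrak{h}_e$ by
$$\mathfrak{h}_e=\left\{\begin{array}{ll}({\bf C}+\hbar^2\mathcal{O})Z_e&\mbox{if }e\in\ell\Lambda,\\ \hbar\mathcal{O}t^e&\mbox{if }e\in U_\ell\setminus\ell\Lambda,\\ \mathcal{O}t^e&\mbox{if }e\not\in U_\ell.\end{array}\right.$$
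We first check that $\mathfrak{h}$ is a complex Lie algebra. For $e,e'\in\ell\Lambda$, we have
$$[Z_e,Z_{e'}]=2\hbar^{-1}\sinh(\hbar\{e,e'\}/2)\,Z_{e+e'},$$
with a coefficient which is regular and even in $\hbar$. If only $e$ belongs to $\ell\Lambda$, then $[Z_e,t^{e'}]\in\mathcal{O}t^{e+e'}$, and $e'$ and $e+e'$ fall under the same case of the definition. If neither belongs to $\ell\Lambda$, then $[t^e,t^{e'}]\in\mathcal{O}t^{e+e'}$. This bracket is divisible by $\hbar$ if $e+e'\in U_\ell$, because $\ell$ then divides $\{e+e',e'\}=\{e,e'\}$. By the Baker-Campbell-Hausdorff formula, $\exp\mathfrak{h}$ is a group.\\[1ex]
Next, suppose that the theorem holds for $P_e$, at all roots of unity. We claim that $E_e(\Omega_e)\in\exp\mathfrak{h}$. The $k$-th term of its logarithm is
$$\pm\frac{P_e(q^k)\,q^{-\binom{k}{2}\langle e,e\rangle}}{k(1-q^k)}\,t^{ke}.$$
If $\ell|k$, this is a constant multiple of
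$$\frac{\hbar}{\sinh(k\hbar/2)}\,P_e(\exp(k\hbar))\exp\left(k\hbar(\langle e,e\rangle-1)/2\right)Z_{ke}.$$
The coefficient is regular, and it is even in $\hbar$ since $P_e$ is palindromic. If $\ell\nmid k$, the term is regular, and $\zeta^k$ has order $\ell'=\ell/\gcd(k,\ell)>1$. In this case $ke\in U_\ell$ implies $e\in U_{\ell'}$, thus $P_e(\zeta^k)=0$. This proves the claim.\\[1ex]
Since the quiver is acyclic, $A$ is the product of the $E_i(1)$ for $i\in I$, in a suitable order. No $U_{\ell'}$ contains a vertex, so the claim gives $A\in\exp\mathfrak{h}$. By induction, the product $X$ of the factors of (\ref{wc}) with $|e|<|d|$ also belongs to $\exp\mathfrak{h}$. The component of degree $d$ of $\log(X^{-1}A)$ is $P_d(q)t^d/(q-1)$. It belongs to $\mathfrak{h}_d$ and has no pole at $\hbar=0$. For $d\in U_\ell$, it is therefore divisible by $\hbar$.\hb

We write $[n]=1+q+\ldots+q^{n-1}$.

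\begin{corollary}\label{acyclic} For an acyclic quiver with a generic stability, we have $P_d=[g(d)]\cdot R_d$ for a polynomial $R_d\in{\bf N}[q]$. In particular, $g(d)$ divides $\DT_d$.
\end{corollary}

\proof Theorem \ref{vanish} gives $R_d\in{\bf Z}[q]$. Positivity follows by a standard argument (compare \cite[Proposition 10.1]{RSW}). By unimodality of $P_d$, the series $R_d=(1-q)P_d/(1-q^{g(d)})$ has non-negative coefficients up to degree $\frac{1}{2}\deg P_d$. Since $R_d$ is palindromic of degree at most $\deg P_d$, all its coefficients are non-negative.\hb

\remark Geometrically, the sum of the Betti numbers $\dim{\rm IH}^{2k}(M_d^{sst})$ over a residue class of $k$ modulo $g(d)$ is independent of the class.

\section{Optimality and application to wall-crossing formulas}\label{app}

\begin{theorem}\label{optimal} Let $n\geq 1$, and consider all quivers, generic stabilities and dimension vectors $d$ with $g(d)=n$.
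\begin{enumerate}
\item For acyclic quivers, the greatest common divisor of the $\DT_d$ is $n$, and that of the $P_d$ is $[n]$.
\item For arbitrary quivers, the greatest common divisor of the $\DT_d$ is $n/\gcd(n,6)$.
\end{enumerate}
\end{theorem}

\proof The stated quantities are common divisors by Corollary \ref{acyclic} and Theorem \ref{main}. A single vertex settles the case $n=1$, so let $n\geq 2$.\\[1ex]
For the first part, consider the quiver with $m$ arrows $1\rightarrow 2$, two arrows $3\rightarrow 2$ and $c$ arrows $3\rightarrow 1$. Let $d=(n,n,n)$ and $\Theta_0=(1,-n,n-1)$. The non-zero $e\leq d$ with $\Theta_0(e)=0$ are the multiples of $(1,1,1)$ and
$$\gamma=(n,1,0),\qquad\gamma'=(0,n-1,n).$$
Choose generic stabilities $\mu_\pm$ near $\Theta_0/|\_|$ which order $\gamma$ and $\gamma'$ in opposite ways. We compare the two factorizations (\ref{wc}) using the remark in Section \ref{recoll}. The only sum $\leq d$ of two or more of the above vectors which involves $\gamma$ or $\gamma'$ is $\gamma+\gamma'=d$. Hence $\Omega_e^+=\Omega_e^-$ for all these vectors $e\not=d$, and
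$$\frac{\Omega_d^+-\Omega_d^-}{1-q}\,t^d=\pm\frac{\Omega_\gamma\Omega_{\gamma'}}{(1-q)^2}\,[t^\gamma,t^{\gamma'}].$$
The moduli space for $\gamma$ is the Grassmannian of $n$-planes in ${\bf C}^m$, the one for $\gamma'$ is a point, and $\{\gamma,\gamma'\}=n(2+cn-m(n-1))$. For $(m,c)=(n,n-1)$, $(n,n)$, $(n+1,n)$, the difference $P_d^+-P_d^-$ thus equals, up to a sign and a power of $q$,
$$[2n],\qquad[n(n+2)],\qquad[3n]\cdot[n+1],$$
respectively. The greatest common divisor of these polynomials is $[n]$, and that of their values at $q=1$ is $n$.\\[1ex]
For the second part, it remains to treat a prime $p\leq 3$ dividing $n$. Write $n=p^an'$ with $p\nmid n'$; we need an invariant of valuation $a-1$. Choose $f\geq 2$ with $p^f\equiv 1\bmod n'$, and $b>0$ with $bn'\equiv 1\bmod p^f$. Consider a quiver with two vertices and $r_{12}=r_{21}=1$. We choose $r_{11},r_{22}\geq 0$ such that $r_{11}+b$ and $c=1+b(r_{22}-1)$ are $p$-adically sufficiently close to $1$ and to $1/n'$, respectively. Let $d=(n,bn)$.\\[1ex]
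Since $\{\_,\_\}=0$, we have $w_e=\sigma(e)t^e$. By Moebius inversion of (\ref{defk}), $\pm\DT_d$ equals $K_d$ plus a ${\bf Z}_p$-linear combination of the $K_{d/u}$ for divisors $u>1$ of $n'$. All large $s$ are admissible, so Proposition \ref{key} and Lemma \ref{lagrange} give, for $u|n'$ and $k=n/u$,
$$K_{d/u}=\frac{1-\rho(d/u)^{-1}}{bk^2}\binom{(r_{11}+b)k-1}{k-1}\binom{(b+c)k-1}{bk-1}.$$
We have $v(bc(b+c))=v(2)$. By the equality in Lemma \ref{jac}, the fraction therefore has valuation $a-1$. The first binomial coefficient is a unit. Replacing $k$ by $k/p^a$ changes the second one by a unit, and makes it congruent modulo $p$ to
$$\prod_{x=1}^X\frac{x+1/u}{x},\qquad X=bn'/u-1.$$
For $u=1$, this is the unit $bn'$. For $u>1$, it is divisible by $p$. Namely, each power of $p$ divides at least as many numerators as denominators. The power $p^f$ divides strictly more of them: it divides the numerator with $x=(p^f-1)/u$, and the remainder of $X$ modulo $p^f$ is $(p^f-1)(u-1)/u\geq(p^f-1)/u$. We conclude that $v(\DT_d)=a-1$.\hb

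Finally, consider the quiver with two vertices $i,j$ and $m\geq 1$ arrows from $j$ to $i$, with the generic stability $\mu(a,b)=b/(a+b)$. In the variables $x=-t_i$ and $y=-t_j$, the automorphism $T_{(a,b)}$ is the automorphism $T_{a,b}^{(m)}$ of \cite[Section 6]{R}. Applying (\ref{cocycle}) to $A=E_i(1)E_j(1)$ and to (\ref{wc}), we get
$$T_{1,0}^{(m)}T_{0,1}^{(m)}=\prod^\leftarrow_{b/a\ {\rm decreasing}}(T_{a,b}^{(m)})^{d(a,b,m)}\quad\mbox{with }d(a,b,m)=\DT_{(a,b)}.$$
The integrality theorem of \cite{R} is thus strengthened as follows.

\begin{corollary} For coprime $a,b\geq 1$ and all $k\geq 1$, the exponent $d(ka,kb,m)$ is divisible by $km/\gcd(m,ab)$.
\end{corollary}

\proof Fix a prime $p$. The vector $(ka,kb)$ belongs to $U_{p^f}$ for all $1\leq f\leq v(km)$, except for those $f$ with $v(k)<f\leq v(k)+v(ab)$. This leaves $v(km/\gcd(m,ab))$ values of $f$. By Theorem \ref{vanish}, the corresponding cyclotomic polynomials divide $P_{(ka,kb)}$, and each of them has value $p$ at $q=1$.\hb

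\example The diagonal formula of \cite{R} gives $d(k,k,3)=3,-6,18,-84,465$ for $k=1,\ldots,5$, and these numbers are divisible by $3k$. For the two-loop quiver, we have $|\DT_d|=1,1,1,2,5,13,35$ for $d=1,\ldots,7$, so the full factor $6$ is needed at $d=6$.

\end{document}
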